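\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Effective Approximation by a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dill's explicit form of the Thue--Siegel principle turns one very good rational approximation to an algebraic number into an effective irrationality measure. We give a short elementary proof, with the same hypotheses and the same constants, by applying Hadamard's inequality to one interpolation determinant. No auxiliary polynomial is constructed, and Siegel's lemma is not used.
\end{abstract}

\subjclass[2020]{Primary 11J68; Secondary 11J82}

\keywords{Effective irrationality measures, Thue--Siegel principle, interpolation determinants}

\maketitle

\section{Introduction}\label{sec:Introduction}

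Let $\theta$ be a real algebraic number of degree $d \geq 3$. We are concerned with inequalities
\begin{equation}\label{eq:measure}
\left|\theta-\frac{p}{q}\right| \geq \frac{1}{Cq^{\kappa}} \qquad (p,q \in \mathbb{Z},\ q \geq 1).
\end{equation}
Liouville's theorem gives $\kappa=d$ with an explicit $C$. The exponent was lowered to about $\frac{d}{2}+1$ by Thue \cite{T09}, to $2\sqrt{d}$ by Siegel \cite{S21}, to about $\sqrt{2d}$ by Dyson \cite{D47} and to any number above $2$ by Roth \cite{R55}, each time with a constant $C$ that the proof does not allow one to compute. Fel$'$dman \cite{F71} used linear forms in logarithms to obtain a computable $C$ for an exponent slightly below $d$.

The method of Thue and Siegel does give a computable $C$ once a single exceptionally good approximation to $\theta$ is known. Bombieri \cite{B82} showed that this happens for the large zero of $t^d-at^{d-1}+1$ when $d$ and $a$ are large. Building on work of Masser (see the appendix of \cite{BC03}), Dill \cite{Di17} proved a completely explicit version of this principle. For the zero just mentioned, he deduced \eqref{eq:measure} with $\kappa=22.99$ and $C=2^{84d^2}|a|^{28d^2}$ when $d \geq 23$ and $|a| \geq 2^{1196d}$, and he went on to bound the size and the number of solutions of related Diophantine equations.

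The purpose of this note is to give a simpler proof of the Main Theorem of \cite{Di17}. All constants are unchanged, so its consequences in \cite{Di17} follow as before. There are three simplifications.

First, we construct no auxiliary polynomial. In \cite{Di17} it comes from a form of Siegel's lemma for equations over a number field \cite[Theorem 2.9.19]{BG06}, which requires heights of linear forms, and its derivatives are then estimated at a rational point. We replace all of this by one row reduction and Hadamard's inequality. The only arithmetic input is the theorem on symmetric polynomials.

Second, the zero estimate in \cite{Di17} applies to polynomials $P(x,y)$ with no factor depending on $y$ alone. Such factors have to be divided out, and the quotient is controlled by Gauss's lemma and Gelfond's inequality. Our zero estimate applies to every non-zero polynomial, and its proof is a short count of degrees.

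Third, we choose the order of vanishing so that it is automatically large enough. This removes the final case distinction in \cite{Di17} and the height estimates needed to settle it.

Interpolation determinants were introduced into transcendence theory by Laurent \cite{L91}. The idea of using them in place of Siegel's lemma in Thue's method is due to Corvaja, who proved Roth's theorem \cite{C92} and an ineffective uniform version of the theorem of Dyson and Gelfond \cite{C95} in this way; see also \cite{C97}. In method, these papers are the closest to ours. The use of a Wronskian goes back to Thue and Siegel, and Lemma \ref{lem:zero} is a variant of the zero estimate of Masser and Dill. The parameters, the shape of Lemma \ref{lem:gap} and the last computation in the proof of the theorem are taken from \cite{Di17}, although no result of that paper is assumed. Our contribution is to arrange these ideas into a short argument that still yields Dill's explicit constants.

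\section{Preliminaries}\label{sec:Preliminaries}

We write $[\tau]$ for the integer part of a real number $\tau$. Throughout, the minimal polynomial of $\theta$ over $\mathbb{Z}$ is $b(t-\theta_1)\cdots(t-\theta_d)$, with $b \geq 1$. The absolute multiplicative height $H$ of $\theta$ is given by
\begin{equation}\label{eq:height}
H^d=b\prod_{s=1}^{d}\max\{1,|\theta_s|\}
\end{equation}
(see \cite[Proposition 1.6.6]{BG06}). In particular $|\theta|+1 \leq 2H^d$.

We use three textbook facts.
\begin{itemize}
\item The absolute value of a determinant is at most the product of the Euclidean norms of its rows (Hadamard's inequality).
\item The Wronskian $\det\big(f_j^{(i-1)}\big)_{1 \leq i,j \leq r}$ of linearly independent polynomials $f_1,\dots,f_r \in \mathbb{C}[x]$ is not zero.
\item A symmetric polynomial over $\mathbb{Z}$ of degree at most $n$ in each variable is a polynomial over $\mathbb{Z}$ of total degree at most $n$ in the elementary symmetric polynomials.
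\end{itemize}
The last of these gives the following classical form of Liouville's inequality.

\begin{lem}\label{lem:liouville}
Let $G \in \mathbb{Z}[z_1,\dots,z_d]$ have degree at most $T$ in each variable, and suppose that $G(\theta_1,\dots,\theta_d) \neq 0$. Then there is a permutation $\pi$ of $\{1,\dots,d\}$ with
\[ b^T\left|G(\theta_{\pi(1)},\dots,\theta_{\pi(d)})\right| \geq 1.\]
\end{lem}

\begin{proof}
Consider the $d!$ numbers $b^TG(\theta_{\pi(1)},\dots,\theta_{\pi(d)})$. Their $n$-th elementary symmetric function is $b^{nT}$ times a symmetric polynomial over $\mathbb{Z}$ of degree at most $nT$ in each $\theta_s$. It is therefore an integer, since the elementary symmetric functions of the $\theta_s$ lie in $b^{-1}\mathbb{Z}$. If exactly $n \geq 1$ of the numbers are non-zero, this integer is their product. So one of them has absolute value at least $1$.
\end{proof}

\section{Main Theorem}\label{sec:MainTheorem}

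\begin{main}[Dill \cite{Di17}]
Let $\theta$ be a real algebraic number of degree $d \geq 3$ and height $H$. For an integer $e$ with $1 \leq e < d$ and a real number $\epsilon$ with $0<\epsilon<1$, define
\[ \delta=\frac{d+\epsilon}{e+1}, \quad \alpha=\frac{d\delta}{\epsilon}, \quad \beta=d\delta+\alpha, \quad \gamma=1-\epsilon\]
and
\[ \tilde{c}=2^{e+\frac{\alpha}{2\delta}+2}(e+1)^{\frac{\alpha}{2\delta}+1}H^{\frac{e\beta}{\delta}}.\]
Let $p_0$ and $q_0 \geq 1$ be integers, write $c=q_0^{\delta}(2H)^{\beta}$, and assume that
\[ \Lambda=c^{-1}\left|\theta-\frac{p_0}{q_0}\right|^{-\gamma}>1.\]
Then \eqref{eq:measure} holds for all integers $p$ and $q \geq 1$, with
\[ \kappa=e\left(1+\frac{\log c}{\log\Lambda}\right) \quad\text{and}\quad C=c\,\tilde{c}^{\frac{\kappa}{e}}\left|\theta-\frac{p_0}{q_0}\right|^{d(e-\kappa)}.\]
In particular, $\theta$ has effective strict type at most $\kappa$.
\end{main}

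The proof rests on two lemmata. The first will supply a non-zero determinant, and the second estimates it.

\begin{lem}\label{lem:zero}
Let $(x_0,y_0),\dots,(x_d,y_d)$ be points of $\mathbb{C}^2$ such that the $x_s$ are distinct and the $y_s$ are distinct. Let $k_0,\dots,k_d$ and $D$ be integers with $1 \leq k_s \leq D$. Suppose that $P \in \mathbb{C}[x,y]$ is non-zero, has degree at most $D$ in $x$ and at most $e$ in $y$, and that $(x-x_s)^{k_s}$ divides $P(x,y_s)$ for every $s$. Then
\[ k_0+\dots+k_d \leq (e+1)D+ed.\]
\end{lem}

\begin{proof}
Let $S$ be the set of those $s$ for which $P(x,y_s)$ is not the zero polynomial, and let $t$ be the number of remaining indices. Each of the latter gives a factor $y-y_s$ of $P$, and after removing these factors the degree in $y$ is at most $e-t$. So the polynomials $P(x,\eta)$, $\eta \in \mathbb{C}$, span a space of dimension $r$ with $1 \leq r \leq e+1-t$.

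Let $W \neq 0$ be the Wronskian of a basis of this space. A change of basis only multiplies $W$ by a non-zero constant. For $s \in S$ we may take $P(x,y_s)$ as a member of the basis, and its column shows that $W$ has order at least $k_s-(r-1)$ at $x_s$. All rows but the first have degree less than $D$, so
\[ \sum_{s \in S}\big(k_s-(r-1)\big) \leq \deg W \leq rD-(r-1).\]
As $S$ has at most $d+1$ elements, $\sum_{s \in S}k_s \leq rD+(r-1)d$. The remaining $k_s$ add up to at most $tD$, and the lemma follows from $r+t \leq e+1$.
\end{proof}

\begin{lem}\label{lem:gap}
In the notation of the theorem, let $p$ and $q \geq 1$ be integers, and suppose that
\[ u=\left|\theta-\frac{p_0}{q_0}\right|<1, \quad v=\left|\theta-\frac{p}{q}\right|<1.\]
Then every integer $k$ with $\gamma k>ed$ satisfies
\[ \tilde{c}\,c^kq^e\max\{u^{\gamma k-ed},v\} \geq 1.\]
\end{lem}

The determinant below has rows taken at the points $(\theta_s,\theta_s)$ and more than $\epsilon k$ rows taken at $(\frac{p_0}{q_0},\frac{p}{q})$. By Taylor's formula, each of the latter is almost a linear combination of the former. So the determinant is small if $u$ and $v$ are, while Lemma \ref{lem:liouville} bounds it from below.

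\begin{proof}
Put
\[ D=[\delta k], \quad L=[\epsilon k]+ed, \quad N=(D+1)(e+1), \quad \omega=\max\{u^{\gamma k-ed},v\}.\]
Then $k-L \geq \gamma k-ed>0$ and $N>(d+\epsilon)k$. Also $k \leq D$, because $\delta>1$. For $l \geq 0$ consider the row vector of length $N$
\[ R_l(x,y)=\left(\binom{i}{l}x^{i-l}y^j\right)_{0 \leq i \leq D,\ 0 \leq j \leq e},\]
whose entries with $i<l$ are zero. Its product with the column of coefficients of $P=\sum p_{ij}x^iy^j$ is $\frac{1}{l!}\frac{\partial^lP}{\partial x^l}(x,y)$. We use the \emph{algebraic rows}
\[ R_l(\theta_s,\theta_s) \quad (0 \leq l<k,\ 1 \leq s \leq d)\]
and the \emph{integer rows}
\[ q_0^Dq^eR_l\left(\frac{p_0}{q_0},\frac{p}{q}\right) \in \mathbb{Z}^N \quad (0 \leq l \leq L).\]

\emph{The determinant.} These rows together span $\mathbb{C}^N$. Otherwise they would all annihilate the coefficients of some $P \neq 0$. Since the $\theta_s$ are distinct and irrational, Lemma \ref{lem:zero} would apply to $P$ with $k_0=L+1$ at $(\frac{p_0}{q_0},\frac{p}{q})$ and $k_s=k$ at $(\theta_s,\theta_s)$. But
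\[ L+1+dk>(d+\epsilon)k+ed \geq (e+1)D+ed.\]

Let $U$ be the span of the algebraic rows. Choose a basis of $U$ among them, and complete it by $m$ integer rows to a basis of $\mathbb{C}^N$, with determinant $\Delta \neq 0$. Then
\begin{equation}\label{eq:m}
m=N-\dim U \geq N-dk>\epsilon k.
\end{equation}
Now $\Delta$ is a polynomial over $\mathbb{Z}$ in $\theta_1,\dots,\theta_d$, of degree at most $T=(D+e)k$ in each. By Lemma \ref{lem:liouville}, after permuting the $\theta_s$ in the chosen rows we have
\begin{equation}\label{eq:lower}
b^T|\Delta| \geq 1.
\end{equation}
The permuted matrix is non-singular and still contains $\dim U$ algebraic rows, so these again form a basis of $U$. We work with this matrix from now on.

\emph{The algebraic rows.} Since $\binom{i}{l} \leq 2^i$ and $\sum_{i=0}^{D}4^i \leq 2\cdot4^D$, the Euclidean norm of $R_l(\theta_s,\theta_s)$ is at most
\[ \sqrt{2(e+1)}\,2^D\max\{1,|\theta_s|\}^{D+e}.\]
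This bound is at least $1$, and each $s$ occurs in at most $k$ rows. By \eqref{eq:height}, the product of $b^T$ and the norms of the algebraic rows of $\Delta$ is therefore at most $A^{dk}$, where
\[ A=\sqrt{2(e+1)}\,(2H)^DH^e \geq 1.\]

\emph{The integer rows.} Expand $R_l(\frac{p_0}{q_0},\frac{p}{q})$ by the binomial theorem in powers of $X=\frac{p_0}{q_0}-\theta$ and $Y=\frac{p}{q}-\theta$. The terms free of $Y$ are
\[ \binom{l+h}{l}R_{l+h}(\theta,\theta)X^h \quad (h \geq 0).\]
Those with $h<k-l$ lie in $U$, so we may delete them from every integer row without changing $\Delta$. Each monomial $X^hY^n$ that remains has $n \geq 1$ or $h \geq k-L \geq \gamma k-ed$, so its absolute value is at most $\omega$. Hence what remains of the entry $(i,j)$ of $R_l(\frac{p_0}{q_0},\frac{p}{q})$ has absolute value at most
\[ \omega\binom{i}{l}(|\theta|+1)^{i-l+j} \leq \omega\,4^i2^jH^{d(D+e)}.\]
Summing over $i$ and $j$ and using $4 \leq 2^d$, we find that each modified integer row has norm at most $q_0^Dq^eB\omega$, where
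\[ B=2^{e+2}(2H)^{dD}H^{de}.\]

\emph{Conclusion.} From \eqref{eq:lower}, Hadamard's inequality and \eqref{eq:m} we get
\[ 1 \leq A^{dk}\left(q_0^Dq^eB\omega\right)^m \leq \left(A^{\frac{d}{\epsilon}}Bq_0^Dq^e\omega\right)^m.\]
This proves the lemma, because $\frac{d}{\epsilon}=\frac{\alpha}{\delta}$, $\frac{d}{\epsilon}+d=\frac{\beta}{\delta}$ and $D \leq \delta k$ give
\[ A^{\frac{d}{\epsilon}}Bq_0^D=2^{e+2}\big(2(e+1)\big)^{\frac{\alpha}{2\delta}}H^{\frac{e\beta}{\delta}}\left(q_0^{\delta}(2H)^{\beta}\right)^{\frac{D}{\delta}} \leq \tilde{c}\,c^k. \qedhere\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $p$ and $q \geq 1$ be integers, and put $u=|\theta-\frac{p_0}{q_0}|$ and $v=|\theta-\frac{p}{q}|$. From $c>1$ and $\Lambda>1$ we get $u<1$ and $\kappa>e$. Thus $C \geq 1$, and we may assume that $v<1$.

Put $Z=\tilde{c}\,q^eu^{-ed}>1$, and let $k \geq 1$ be the integer with
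\[ \Lambda^{k-1} \leq Z<\Lambda^k.\]
Since $cu^{\gamma}=\Lambda^{-1}$, we have
\begin{equation}\label{eq:small}
\tilde{c}\,c^kq^eu^{\gamma k-ed}=Z\Lambda^{-k}<1.
\end{equation}
This forces $u^{\gamma k-ed}<1$, that is, $\gamma k>ed$. So Lemma \ref{lem:gap} applies, and by \eqref{eq:small} the maximum in it must be $v$. Finally $c=\Lambda^{\frac{\kappa}{e}-1}$, so $c^{k-1} \leq Z^{\frac{\kappa}{e}-1}$, and
\[ \frac{1}{v} \leq \tilde{c}\,c^kq^e \leq c\,\tilde{c}\,q^eZ^{\frac{\kappa}{e}-1}=c\,\tilde{c}^{\frac{\kappa}{e}}u^{d(e-\kappa)}q^{\kappa}=Cq^{\kappa}. \qedhere\]
\end{proof}

\end{document}
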